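\documentclass[12pt]{article}
\title{Relative spinor norm groups with congruence and primitivity
conditions over arbitrary local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amsfonts,amsmath,amssymb}

\def\oo{{\cal O}} \def\ooo{\oo^\times} \def\p{\mathfrak p}
\def\PP{\mathfrak P} \def\nnn{\mathfrak n} \def\ttt{\mathfrak t}
\def\fff{\dot F} \def\ffs{\dot F^2} \def\N{{\rm N}}
\def\ZZ{\mathbb Z} \def\QQ{\mathbb Q} \def\HH{\mathbb H}
\DeclareMathOperator\ord{ord} \DeclareMathOperator\rank{rank}
\DeclareMathOperator\Tr{Tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{bof}[theorem]{}
\newtheorem{definition}{Definition}
\def\pf{\noindent{\it Proof.} }
\def\qed{\hfill$\Box$\medskip}

\begin{document}
\maketitle

\begin{abstract}
We prove a single formula for the relative spinor norm group of two
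quadratic lattices. It holds over every non-archimedean local field,
characteristic $2$ included, and allows arbitrary congruence
conditions. When the residue field has at least $7$ elements, we also
determine the group generated by the spinor norms of the primitive
representations.
\end{abstract}

\section{Introduction and background}

Let $N\subseteq M$ be quadratic lattices over a non-archimedean local
field $F$. The local input to the theory of representations by spinor
genera is the set of spinor norms of
$$X(M/N)=\{\sigma\in O^+(FM)\mid N\subseteq\sigma M\}.$$
Hsia, Shao and Xu [HSX] showed that $\theta(X(M/N))$ is a group and
computed it over nondyadic fields. Shao [Sh] treated the unramified
extensions of $\QQ_2$. Beli [B3], building on his thesis and on [B1],
treated all finite extensions of $\QQ_2$. His answer uses bases of norm
generators (BONGs) and comes in two parts. There is a product formula
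for pairs with his property A [B3, Theorem 7.3], and a test with four
conditions for the other pairs [B3, Theorem 7.5]. A simpler form of the
product [B3, Theorem 8.1] depends on the unpublished paper [B2]. Since a
BONG is an orthogonal basis, the method does not apply in
characteristic $2$.

We work in any characteristic and with a larger family of sets. For
{\it any} two lattices $M,N$ in a quadratic space $V$, put
$$X(M,N)=\{\sigma\in O^+(V)\mid(\sigma-1)N\subseteq M,\
(\sigma-1)V\subseteq FM\}.$$
If $FM=V$ and $N\subseteq M$, then $X(M,N)=X(M/N)^{-1}$, so the two sets
have the same spinor norms. In the same situation $X(\p^rM,N)$ describes
the representations congruent to the given one modulo $\p^r$, and
$X(M,N+\oo w)$ consists of the rotations sending the coset $N+w$ into
$M+w$. In particular, principal congruence subgroups and the groups
$O^+(M+w)$ are of the form $X(M,N)$.

Some of these sets have been studied before. Miranda and Morrison [MM]
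computed, over $\ZZ_p$, the spinor norms of the isometries that act
trivially on the discriminant group. For odd $p$, Teterin [T] showed
that $\theta(O^+(M+w))$ is generated by spinor norms of products of two
symmetries. See [X] for spinor genera of cosets, and [Si] for the
difficulty at $p=2$.

Our main result, Theorem \ref{main}, is an explicit formula for
$\theta(X(M,N))$ with no hypothesis on $F$, on the ranks, or on the
relative position of $M$ and $N$. It is read off from the Gram matrices,
in arbitrary bases, of a sequence of sublattices $M_k$ of $M$. When
$N\subseteq M$, Theorem \ref{classes} obtains the $M_k$ from the
isometry classes of $M$ and $N$ alone.

In \S7 we turn to primitive representations. Computing their spinor
norms is the last of six local problems listed in the introduction of
[B2], where it is left open. Earlier work concerns numbers represented
by ternary lattices, under restrictions at dyadic primes; see [EHH] and,
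in the language of quaternion orders, [PX] and [XY]. Theorem \ref{prim}
gives the group generated by these spinor norms, in all ranks, provided
that the residue field has $q\geq7$ elements. For $q\leq5$ we prove only
one inclusion, and we show that the other can fail for each of
$q=2,3,4,5$. We also show that in codimension $1$ the primitive spinor
norms need not form a group.

The proofs in [HSX], [HLX] and [B3] alternate between shrinking $M$ and
lowering the ranks. Ours also lowers a rank, but it is the rank of
$(\sigma-1)N$, and no splitting of $M$ or $N$ is chosen. We use the
bilinear form that Wall [W] attaches to an isometry, and a version of
Witt's theorem in the style of Kneser [K]. The outcome is a
factorization of the set $X(M,N)$ itself (Theorem \ref{fact}). Nothing
from [B2] or [B3] is assumed.
\bigskip

We now fix the notation. The field $F$ has ring of integers $\oo$, prime
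ideal $\p=\pi\oo$, valuation $\ord$ and residue field $\kappa$ with $q$
elements. Subsets of $\fff/\ffs$ are identified with their preimages in
$\fff$. We put
$$U_0=\ooo\ffs,\qquad U_j=(1+\p^j)\ffs\quad(j\geq1),\qquad
U_\infty=\ffs.$$
A product of infinitely many groups means the group they generate, and
$[x]$ is the integer part of $x$. We often use the fact that a group is
not the union of two proper subgroups.

The space $V$ carries a quadratic form $Q$ whose polar form
$b(x,y)=Q(x+y)-Q(x)-Q(y)$ is nondegenerate. (Thus $b=2B$ in the notation
of [OM].) A lattice is a finitely generated $\oo$-submodule of such a
space; it may have any rank and may be degenerate. The norm $\nnn L$ is
the ideal generated by $Q(L)$, and $x\in L$ is a norm generator if
$Q(x)\oo=\nnn L$. We write $\ttt L$ for the ideal generated by the
half-discriminants
\begin{multline*}
\delta(x,y,z)=4Q(x)Q(y)Q(z)+b(x,y)b(x,z)b(y,z)\\
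-Q(x)b(y,z)^2-Q(y)b(x,z)^2-Q(z)b(x,y)^2,
\end{multline*}
with $x,y,z\in L$. The number $\delta(x,y,z)$ is the value at
$x\wedge y\wedge z$ of a quadratic form on $\bigwedge^3V$. Hence, if
$e_1,\ldots,e_m$ is a basis of $L$, both ideals are generated by the
values with arguments among the $e_i$ and the $e_i+e_j$.

For $Q(x)\neq0$ we have the symmetry $\tau_xv=v-Q(x)^{-1}b(x,v)x$. It is
improper, with spinor norm $Q(x)$. An even element $z$ of the Clifford
group defines the rotation $v\mapsto zvz^{-1}$, with spinor norm $zz^*$,
where $*$ reverses products. For these facts in all characteristics see
[C].

In characteristic $2$, a regular space $W$ of odd dimension is a
hyperplane of some $V$ as above. Restriction identifies
$\{\sigma\in O^+(V)\mid(\sigma-1)V\subseteq W\}$ with $O^+(W)$ and
preserves spinor norms. So these spaces are covered by taking $FM=W$.

\section{The groups $g(t,u)$ and the unit values of a form}

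\begin{definition}
For $t,u\in\oo$ we denote by $g(t,u)$ the product of $\ffs$ with the set
of units of the form $\alpha^2+t\alpha\beta+u\beta^2$, where
$\alpha,\beta\in\oo$.
\end{definition}

These units are the norms of the units of $\oo[Y]/(Y^2-tY+u)$. So
$g(t,u)$ is a closed subgroup of the compact group $\fff/\ffs$.

\begin{bof}\rm\label{facts}
We recall some local class field theory [Se, Chapters V, XIV, XV]. The
nontrivial continuous characters $\chi$ of $\fff/\ffs$ correspond to the
separable quadratic extensions $E/F$, by $\ker\chi=\N\dot E$. Suppose
that $E/F$ is ramified, with prime ideal $\PP=\Pi\oo_E$. Put
$$T=\Tr\Pi,\qquad P=\N\Pi,\qquad D=T^2-4P,\qquad s=\ord D.$$
Then $s=1$ if $q$ is odd and $s\geq2$ if $q$ is even. Moreover:

(1) $\chi$ is trivial on $U_j$ iff $j\geq s$.

(2) $\Tr\PP^j=\p^{[(j+s)/2]}$.

(3) $\N(1+\PP^j)$ equals $(1+\p^j)\cap\N\dot E$ if $1\leq j<s$, and
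$1+\p^{[(j+s)/2]}$ if $j\geq s$.
\end{bof}

The next lemma is standard. Over finite extensions of $\QQ_2$ it is the
formula for the map $g$ of [B1], evaluated at $u-t^2/4$.

\begin{lemma}\label{g}
(i) Suppose that $t^2\neq4u$. Let $\p^s$ be the discriminant of the
maximal order of $E=F[Y]/(Y^2-tY+u)$, and write $\ord(t^2-4u)=s+2h$.
Then
$$g(t,u)=U_j\cap\N E^\times,\qquad
j=\min\{2h+1,\,h+\lceil s/2\rceil\}.$$

(ii) Suppose that $t^2=4u$. If $F$ has characteristic $2$, then
$g(t,u)=U_j$ with $j=\sup_{\lambda\in\oo}\ord(u-\lambda^2)$. Otherwise
$g(t,u)=\ffs$.
\end{lemma}
\pf (i) Our order is $\oo+\p^h\oo_E$. If $s=0$, its unit group is the
product of $\ooo$ and the $h$-th unit group of $E$, and the norm maps
the latter onto the $h$-th unit group of $F$. If $s>0$, its unit group
is $\ooo(1+\PP^{2h+1})$ and we apply \ref{facts}(3).

(ii) In characteristic $\neq2$ the form is a square. In characteristic
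$2$ we have $t=0$. After subtracting a square from $u$, we may assume
that $u=0$ or that $\ord u=j$ is odd. In the second case every element
of $1+\p^j$ is of the form $\alpha^2+u\beta^2$, as one sees by expanding
it in powers of the prime element $u\pi^{1-j}$. The inclusion
$g(0,u)\subseteq U_j$ is clear. \qed

In the rest of this section $f$ is an $\oo$-valued quadratic form on a
free $\oo$-module $\Lambda$ of finite rank, $f(x,y)$ is its polar form,
and $e_0\in\Lambda$ satisfies $f(e_0)=1$. The binary case of the
following lemma is a local version of the classical description of genus
characters.

\begin{lemma}\label{approx}
Let $E/F$ be ramified, as in \ref{facts}. All unit values of $f$ are
norms from $E$ iff there is a linear map $\mu:\Lambda\to\oo_E$ such that
$$\mu(e_0)=1,\qquad f(x)\equiv\N\mu(x)\pmod D,\qquad
f(e_0,x)=\Tr\mu(x)$$
for all $x\in\Lambda$.
\end{lemma}
\pf The ``if'' part follows from \ref{facts}(1). Conversely, assume that
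all unit values are norms. For $1\leq j\leq s$ we construct $\mu$ with
$\mu(e_0)=1$ and $f\equiv\N\mu\pmod{\p^j}$.

For $j=1$ it suffices to show that $f$ is the square of a linear form
modulo $\p$. If $q$ is odd, the reduction of $f$ represents $1$ and no
nonsquare, so this holds. If $q$ is even, we must show that the polar
form vanishes modulo $\p$. Suppose that $f(x,y)$ is a unit. One of
$f(x),f(y),f(x+y)$ is a unit, and we may assume that it is $f(x)$. By
Hensel's lemma $f(x+\p y)=f(x)(1+\p)$. This contradicts \ref{facts}(1),
since $s\geq2$.

Now let $1\leq j<s$, so that $q$ is even, and write $f=\N\mu+P^jr$. The
form $r$ is integral and $r(e_0)=0$. For a linear form
$\lambda:\Lambda\to\oo$ with $\lambda(e_0)=0$ we have
$$\N(\mu+\Pi^j\lambda)=\N\mu+\lambda\Tr(\bar\mu\Pi^j)+P^j\lambda^2.$$
So we need $\lambda$ such that
\begin{equation}\label{need}
r\equiv\lambda^2+\lambda P^{-j}\Tr(\bar\mu\Pi^j)\pmod\p.
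\end{equation}
There are two cases.

(a) $j\leq s-2$. By \ref{facts}(2) the last term of (\ref{need})
vanishes modulo $\p$. So it suffices to show that the polar form of $r$
vanishes modulo $\p$. If it does not, there are $x,y$ such that $\mu(x)$
and $r(x,y)$ are both units. Since $\Tr\oo_E\subseteq\p$, the series
$w(\alpha)=r(x+\alpha y)/\N\mu(x+\alpha y)\in\oo[[\alpha]]$ has a unit
as its linear coefficient. Hence $w(\p)=w(0)+\p$. The numbers
$1+P^jw(\alpha)$, with $\alpha\in\p$, are values of $f/\N\mu$, so they
are norms. They fill a coset of $1+\p^{j+1}$, which contradicts
\ref{facts}(1).

(b) $j=s-1$. Let $\ell:\Lambda/\p\Lambda\to\kappa$ be the reduction of
$\mu$, and let $c\in\kappa$ be the reduction of $P^{-j}\Tr\Pi^j$. By
\ref{facts}(2), condition (\ref{need}) reads
$r=\lambda^2+c\ell\lambda$ over $\kappa$. The formula
$\psi(\alpha)=\chi(1+P^j\alpha)$ defines a nontrivial additive character
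of $\kappa$. From $\chi(\N(1+\Pi^j\alpha))=1$ we get
$\psi(\alpha^2)=\psi(c\alpha)$. The hypothesis at $e_0+y$ gives
$$\psi(r(e_0,y)+r(y))=1\qquad\text{for all }y\in\ker\ell.$$
Polarizing, we find $\psi(r(y,y'))=1$ on $\ker\ell$, so the polar form
of $r$ vanishes there. Thus $r=\lambda^2$ on $\ker\ell$ for a linear
form $\lambda$. Now $\psi$ is trivial on the values of the linear form
$r(e_0,y)+c\lambda(y)$ on $\ker\ell$, so this form is zero. Setting
$\lambda(e_0)=0$, we obtain $r=\lambda^2+c\ell\lambda$.

We have reached $f\equiv\N\mu\pmod D$. The linear form
$f(e_0,x)-\Tr\mu(x)$ vanishes at $e_0$ and takes values in
$\p^s=\Tr\PP^s$. We make it zero by adding to $\mu$ a linear map
$\Lambda\to\PP^s$ that vanishes at $e_0$. This does not change $\N\mu$
modulo $D$. \qed

\begin{proposition}\label{tern}
Let $e_0,e_1,e_2$ be a basis of $\Lambda$, let $\delta$ be the
half-discriminant of $f$ in this basis, and let
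$g_i=g(f(e_0,e_i),f(e_i))$. Then the group generated by $\ffs$ and the
unit values of $f$ is $g_1g_2U_{[(\ord\delta)/2]}$.
\end{proposition}
\pf Call the first group $A$ and the second $A'$. The group $A'$ is
closed. If $\delta=0$, then $A'\subseteq A$. If $\delta\neq0$, the polar
form is nonzero, so $f$ is a submersion at some point where its value is
a unit; then $A$ is open, hence closed. In both cases it suffices to
show that a continuous character $\chi$ of $\fff/\ffs$ is trivial on $A$
iff it is trivial on $A'$. Both groups lie in $U_0$, so we may assume
that $\chi$ belongs to a ramified extension $E$.

Suppose that $\mu:\Lambda\to\oo_E$ is linear and satisfies the
conditions of Lemma \ref{approx} on $\oo e_0+\oo e_1$ and on
$\oo e_0+\oo e_2$. Put $r=f-\N\mu$, $r_i=r(e_i)\in D\oo$ and
$r_{12}=r(e_1,e_2)$. We have $r(e_0)=0$ and $r(e_0,\Lambda)=0$. So we
may subtract multiples of $e_0$ from $e_1,e_2$ to get
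$\mu(e_i)=v_i\Pi$ with $v_i\in\oo$, without changing $r_i$, $r_{12}$ or
$\delta$. Then
$$f(e_0,e_i)=Tv_i,\qquad f(e_i)=Pv_i^2+r_i,\qquad
f(e_1,e_2)=2Pv_1v_2+r_{12},$$
and substitution gives
$$\delta=4r_1r_2-D(r_1v_2^2+r_2v_1^2)+r_{12}(Dv_1v_2-r_{12}).$$
Hence $D^2\mid\delta$ iff $D\mid r_{12}$, that is, iff
$f\equiv\N\mu\pmod D$ on all of $\Lambda$.

By \ref{facts}(1), $\chi$ is trivial on $A'$ iff it is trivial on
$g_1,g_2$ and $D^2\mid\delta$. If this holds, Lemma \ref{approx} for the
two binary forms provides $\mu$ as above. Then $f\equiv\N\mu\pmod D$,
so $\chi$ is trivial on $A$. Conversely, if $\chi$ is trivial on $A$,
it is trivial on $g_1,g_2$, and Lemma \ref{approx} for $\Lambda$
provides $\mu$ with $D\mid r_{12}$. So $D^2\mid\delta$. \qed

\section{The group $G(L)$ of an integral lattice}

In this section $L$ is an integral lattice in $V$, which means that
$Q(L)\subseteq\oo$. For $x,y\in L$ and $\alpha,\beta\in\oo$ consider the
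element $z=\alpha+\beta xy$ of the Clifford algebra. We have
$$\nu:=zz^*=\alpha^2+\alpha\beta b(x,y)+\beta^2Q(x)Q(y).$$
Assume that $\nu$ is a unit. For $v\in V$ we have
$zv-vz=\beta(b(y,v)x-b(x,v)y)$. Multiplying on the right by
$z^{-1}=\nu^{-1}(\alpha+\beta yx)$, we see that $\rho_zv:=zvz^{-1}$ is
given by
\begin{equation}\label{rho}
\rho_zv=v+\frac\beta\nu\,(x\ \ y)\,C\binom{b(x,v)}{b(y,v)},\qquad
C=\begin{pmatrix}-\beta Q(y)&\alpha+\beta b(x,y)\\
-\alpha&-\beta Q(x)\end{pmatrix}.
\end{equation}
So $\rho_z\in O^+(V)$ and $\theta(\rho_z)=\nu$. Note that $\det C=\nu$.

\begin{definition}
$G(L)$ is the group generated by these rotations $\rho_z$ and by the
symmetries $\tau_x$ with $x\in L$ and $Q(x)\in\ooo$. We put
$\Gamma(L)=\theta(G(L)\cap O^+(V))$.
\end{definition}

\begin{lemma}\label{move}
If $\phi\in G(L)$ and $v\in V$ satisfies $b(v,L)\subseteq\oo$, then
$\phi v\in v+L$. In particular, $\phi L=L$ and
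$(\phi-1)V\subseteq FL$.
\end{lemma}
\pf For the generators, which form a set closed under inversion, this is
visible in the formulas. It passes to products because every
$v'\in v+L$ again satisfies $b(v',L)\subseteq\oo$. \qed

\begin{lemma}\label{witt}
Let $v,v'\in V$ satisfy $v'-v\in L$, $Q(v)=Q(v')$ and
$b(v,L)=b(v',L)=\oo$. Then $\phi v=v'$ for some $\phi\in G(L)$.
\end{lemma}
\pf Put $x=v'-v$, so that $b(x,v)=-Q(x)$. If $Q(x)$ is a unit, then
$\tau_xv=v'$. Suppose that $Q(x)\in\p$. Choose $y\in L$ such that
$b(y,v)$ and $b(y,v')$ are both units, and normalize it by $b(y,v)=1$.
For $z=1+xy$, the number $\nu=b(y,v')+Q(x)Q(y)$ is a unit. Since
$C\binom{-Q(x)}1=\binom\nu0$, formula (\ref{rho}) gives
$\rho_zv=v+x$. \qed

\begin{lemma}\label{nt}
There are $x,y,z\in L$ with $Q(x)\delta(x,y,z)\oo=\nnn L\cdot\ttt L$.
\end{lemma}
\pf We may assume that $\ttt L\neq0$. A norm generator of a lattice is
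part of a basis. So it suffices to find a ternary $J\subseteq L$ with
$\nnn J=\nnn L$ and $\ttt J=\ttt L$. Replace $L$ by the span of a norm
generator and of three vectors whose half-discriminant generates
$\ttt L$. If this span has rank $3$, we are done.

If it has rank $4$, divide $Q$ and $\delta$ by generators of $\nnn L$
and $\ttt L$ and reduce modulo $\p$. We get nonzero quadratic forms on
the $4$-dimensional spaces $L/\p L$ and $\bigwedge^3(L/\p L)$. The lines
of the second space correspond to the hyperplanes of the first. The
first form vanishes identically on at most two hyperplanes. A quadric in
$\mathbb P^3(\kappa)$ has at most $2q^2+q+1$ points, so the second form
is nonzero on at least $q^3-q^2\geq4$ lines. Hence both forms are
nonzero for some hyperplane, and we take for $J$ a lift of it. \qed

\begin{proposition}\label{Gamma}
For any basis $e_1,\ldots,e_m$ of $L$ we have
$$\Gamma(L)=U_\gamma\prod_{i<j}g\big(b(e_i,e_j),Q(e_i)Q(e_j)\big),
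\qquad\gamma=\big[\tfrac12\ord(\nnn L\cdot\ttt L)\big].$$
The group $G(L)$ has improper elements iff $\nnn L=\oo$. In that case
their spinor norms form the coset $Q(x)\Gamma(L)$, where $x$ is any norm
generator.
\end{proposition}
\pf Write $g[x,y]=g(b(x,y),Q(x)Q(y))$. This is the set of spinor norms
of the rotations $\rho_z$ built from $x,y$. It contains $Q(x)Q(y)$ when
this number is a unit. Hence $\Gamma(L)=\prod_{x,y\in L}g[x,y]$, and the
statements on improper elements follow.

Fix $x,y,y'\in L$. Apply Proposition \ref{tern} to the form
$\alpha^2+\alpha b(x,w)+Q(x)Q(w)$ in the variables
$\alpha,\beta,\beta'$, where $w=\beta y+\beta'y'$. Its half-discriminant
is $Q(x)\delta(x,y,y')$, so
\begin{equation}\label{add}
\prod_{w\in\oo y+\oo y'}g[x,w]
=g[x,y]\,g[x,y']\,U_{[\frac12\ord Q(x)\delta(x,y,y')]}.
\end{equation}
By Lemma \ref{nt} this gives $U_\gamma\subseteq\Gamma(L)$. So the group
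$A=U_\gamma\prod_{i<j}g[e_i,e_j]$ is contained in $\Gamma(L)$.

Conversely, (\ref{add}) shows that for each $x$ the set
$\{w\in L\mid g[x,w]\subseteq A\}$ is a submodule. We have
$g[x,w]=g[w,x]$ and $g[e_i,e_i]=\ffs$. It follows first that
$g[e_i,w]\subseteq A$ for all $i$ and $w$, and then that
$g[w,w']\subseteq A$ for all $w,w'$. \qed

\section{Maximal integral sublattices}

Let $k\in\ZZ$. We call a lattice $J$ {\it $k$-integral} if
$Q(J)\subseteq\p^k$. In that case $G(J,k)$ and $\Gamma(J,k)$ denote the
groups of \S3 for the form $\pi^{-k}Q$. (Scaling does not change the
spinor norm of a rotation.) A {\it $k$-maximal sublattice of $L$} is one
that is maximal among the $k$-integral sublattices of $L$. Every
$k$-integral sublattice of $L$ lies in a $k$-maximal one. We write
$\HH_k$ for the lattice $\oo u+\oo u'$ with $Q(u)=Q(u')=0$ and
$b(u,u')=\pi^k$. It splits off from every $k$-integral lattice that
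contains it.

The next proof adapts Eichler's argument for the maximal lattices on a
space; compare [OM, 91:2].

\begin{lemma}\label{max}
Any two $k$-maximal sublattices of a lattice $L$ are isometric. If there
is more than one, then $L$ contains a copy of $\HH_{k-1}$.
\end{lemma}
\pf We may take $k=0$. Let $J_1\neq J_2$ be $0$-maximal in $L$. Their
sum is not integral, so $b(J_1,J_2)=\p^{-r}$ with $r\geq1$. The lattice
$J_1+\p^rJ_2$ is integral, so $\p^rJ_2\subseteq J_1$. Likewise
$\p^rJ_1\subseteq J_2$. Choose $x\in J_1$ and $y\in J_2$ with
$b(x,y)=\pi^{-r}$. By Hensel's lemma $\oo x+\p^{r-1}y\cong\HH_{-1}$, and
the lattices $H_1=\oo x+\p^ry\subseteq J_1$ and
$H_2=\p^rx+\oo y\subseteq J_2$ are copies of $\HH_0$. Hence
$J_i=H_i\perp J_i'$, where $J_i'$ is $0$-maximal in
$L\cap(Fx+Fy)^\perp$. By induction on the rank, $J_1'\cong J_2'$. \qed

We also need the well-known cancellation of hyperbolic planes [K].

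\begin{lemma}\label{cancel}
If $J_1,J_2$ are $k$-integral and $\HH_k\perp J_1\cong\HH_k\perp J_2$,
then $J_1\cong J_2$.
\end{lemma}
\pf View the two sides as splittings of one lattice $J$, and let
$u_1,u_2$ be the first basis vectors of the two planes. By Lemmas
\ref{move} and \ref{witt}, some isometry of $J$ sends $u_1$ to $u_2$.
Now $J_i\cong(J\cap u_i^\perp)/\oo u_i$. \qed

\section{The reduction step}

From now on $M$ and $N$ are arbitrary lattices in $V$. We define
$\tilde X(M,N)$ like $X(M,N)$, with $O(V)$ in place of $O^+(V)$. For
$k\in\ZZ$ we put
$$L_k=\{x\in M\mid b(x,N)\subseteq\p^k\}.$$
We choose a $k$-maximal sublattice $M_k$ of $L_k$ and write
$G_k=G(M_k,k)$.

\begin{definition}
The pair $M,N$ has property L if for every $k$ the set
\begin{equation}\label{Mk}
\{x\in M\mid Q(x)\in\p^k,\ b(x,N)\subseteq\p^k\}
\end{equation}
is a lattice.
\end{definition}

The set (\ref{Mk}) is the union of the $k$-maximal sublattices of $L_k$.
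So property L says that each $M_k$ is unique and equal to (\ref{Mk}). In
that case $M_{k+1}\subseteq M_k$.

\begin{lemma}\label{fail}
If property L fails, then some $L_k$ contains a copy of $\HH_{k-1}$, and
$\theta(X(M,N))=\fff$.
\end{lemma}
\pf The first statement follows from Lemma \ref{max}. Let $u,u'$ be the
standard basis of this copy. For $\lambda\in\fff$, let $\sigma$ send
$u$ to $\lambda u$ and $u'$ to $\lambda^{-1}u'$, and fix their
orthogonal complement. Then $\sigma$ is a rotation,
$\theta(\sigma)=\lambda$, and
$$(\sigma-1)v=\pi^{1-k}\big((\lambda-1)b(u',v)u
+(\lambda^{-1}-1)b(u,v)u'\big).$$
So $\sigma\in X(M,N)$ whenever $\ord\lambda\in\{0,1\}$. \qed

\begin{lemma}\label{ordered}
Assume property L. Let $k\leq l$, and let $v\in V$ satisfy
$b(v,M_j)\subseteq\p^j$ for $k\leq j\leq l$. Then $\sigma v\in v+M_k$
for every $\sigma\in G_kG_{k+1}\cdots G_l$.
\end{lemma}
\pf If $v'\in v+M_{j+1}$, then $b(v',M_j)\subseteq\p^j$, because
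$M_{j+1}\subseteq M_j$. By Lemma \ref{move},
$G_jv'\subseteq v'+M_j=v+M_j$. Apply this for $j=l,l-1,\ldots,k$. \qed

\begin{theorem}\label{fact}
If the pair $M,N$ has property L, then
$$\tilde X(M,N)=\bigcup_{k\leq l}G_kG_{k+1}\cdots G_l.$$
\end{theorem}
\pf The inclusion $\supseteq$ follows from Lemmas \ref{move} and
\ref{ordered}. Let $\sigma\in\tilde X(M,N)$. Since
$(\sigma-1)V\subseteq FM$, there is a lattice $N'\supseteq N$ with
$FN'=V$ and $J:=(\sigma-1)N'\subseteq M$. Keeping $N'$ fixed, we prove
by induction on $\rank J$ that $b(J,N')\subseteq\p^k$ implies
$\sigma\in G_k\cdots G_l$ for some $l$.

If $J=0$, then $\sigma=1$. Otherwise we may increase $k$ until
$b(J,N')=\p^k$. For $v,w\in N'$ we have
$$Q((\sigma-1)v)=-b((\sigma-1)v,v),\qquad
b(\sigma v,(\sigma-1)w)=-b((\sigma-1)v,w).$$
By the first identity $J$ is $k$-integral, so $J\subseteq M_k$. By the
second, $b(\sigma N',J)=\p^k$. Thus the conditions
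$b(v,J)\subseteq\p^{k+1}$ and $b(\sigma v,J)\subseteq\p^{k+1}$ define
two proper submodules of $N'$. Choose $v\in N'$ outside both. Lemma
\ref{witt} gives $\phi\in G(J,k)\subseteq G_k$ with $\phi v=\sigma v$.

Put $\sigma'=\phi^{-1}\sigma$ and $J'=(\sigma'-1)N'$. By Lemma
\ref{move}, $J'\subseteq J$. Since $\sigma'$ fixes $v$, we have
$b(v,J')=0$, whereas $b(v,J)\neq0$. So $\rank J'<\rank J$. By induction
$\sigma'\in G_k\cdots G_l$, and then the same holds for
$\sigma=\phi\sigma'$. \qed

\section{Main results}

We keep the notation of \S5. For each $k$, let $e_{k,1},e_{k,2},\ldots$
be any basis of $M_k$. Put
$$\gamma=\min_k\Big(\big[\tfrac12\ord(\nnn M_k\cdot\ttt M_k)\big]
-2k\Big),$$
$$\Gamma=U_\gamma\prod_k\prod_{i<j}
g\big(\pi^{-k}b(e_{k,i},e_{k,j}),\,\pi^{-2k}Q(e_{k,i})Q(e_{k,j})\big).$$
The factors $g$ are given by Lemma \ref{g}. Let
$K=\{k\mid\nnn M_k=\p^k\}$, and for $k\in K$ let $c_k\in Q(M_k)$ be any
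value of order $k$.

\begin{theorem}\label{main}
For every non-archimedean local field $F$ and all lattices $M,N$ in $V$,
$$\theta(X(M,N))=\Gamma\cdot\langle c_kc_l\mid k,l\in K\rangle.$$
In particular, if $N\subseteq M$ and $FM=V$, this group is
$\theta(X(M/N))$.
\end{theorem}
\pf By Proposition \ref{Gamma}, $\Gamma=\prod_k\Gamma(M_k,k)$.

Suppose that property L holds. By Theorem \ref{fact}, $X(M,N)$ consists
of all products $\phi_k\cdots\phi_l$, with $\phi_j\in G_j$, in which an
even number of factors are improper. By Proposition \ref{Gamma}, the
spinor norms of the proper elements of $G_j$ form $\Gamma(M_j,j)$.
Improper elements exist iff $j\in K$, and their spinor norms form
$c_j\Gamma(M_j,j)$. The formula follows.

Suppose that property L fails. By Lemma \ref{fail}, the left side is
$\fff$ and some $L_k$ contains a copy $\oo u+\oo u'$ of $\HH_{k-1}$.
This copy lies in $L_{k-1}$, and $\oo u+\p u'$ is a copy of $\HH_k$ in
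$L_k$. By Lemma \ref{max}, $M_{k-1}$ contains a copy of $\HH_{k-1}$ and
$M_k$ contains a copy of $\HH_k$. Hence $k-1,k\in K$ and
$\Gamma\supseteq g(1,0)=U_0$. So the right side is $\fff$ as well. \qed

We have $\Gamma\subseteq U_0$. By Lemma \ref{max}, $k\in K$ iff
$\ord Q(x)=k$ for some $x\in L_k$. So the question answered by
[B3, Theorem 7.5] has the following answer in general.

\begin{corollary}\label{units}
We have $\theta(X(M,N))\subseteq\ooo\ffs$ iff $\ord Q(x)$ has the same
parity for all anisotropic $x\in M$ with $b(x,N)\subseteq Q(x)\oo$.
\end{corollary}

\begin{bof}\rm\label{range}
{\bf Remark.} The lattices $M_k$ are found by linear algebra over
$\kappa$. If $\nnn M+b(M,N)\subseteq\p^{k_0}$, then $M_k=M$ for
$k\leq k_0$, and the indices $k<k_0$ contribute nothing new. Suppose
that $M_k$ equals the set (\ref{Mk}). In $M_k/\p M_k$ take the common
zeros of $\pi^{-k}Q$ and of the linear forms $\pi^{-k}b(\cdot,v)$ with
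$v\in N$. If they form a subspace, its preimage is $M_{k+1}$. If they do
not, property L fails and the answer is $\fff$.

One may stop as soon as $M_k\subseteq\p M$. Indeed, for $j\geq k$ we
then have $M_j=\pi(M_{j-2}\cap L_{j-1})$, so $G_j\subseteq G_{j-2}$. By
compactness, the process ends if $FM\cap N^\perp$ is anisotropic. If
this space contains a hyperbolic plane, property L fails. One of these
two cases occurs if $FN=V$, and also if $N\subseteq M$ and $b$ is
nondegenerate on $FM$ and $FN$, as in [B3].
\end{bof}

When $N\subseteq M$, the embedding need not be known. Put
$N^\vee={\rm Hom}(N,\oo)$, and let $W_k$ be the module
$M\oplus N\oplus N^\vee$ with the quadratic form
$$(x,v,\xi)\longmapsto Q(x)-Q(v)+\pi^k\xi(v).$$
It is built from the forms on $M$ and $N$ separately.

\begin{theorem}\label{classes}
Let $N\subseteq M$ and $n=\rank N$. Every $k$-maximal sublattice of
$W_k$ is isometric to the orthogonal sum of $M_k$ and $n$ copies of
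$\HH_k$. This determines the class of $M_k$, and hence the right side of
Theorem \ref{main}.
\end{theorem}
\pf On $H=\{(v,v,\xi)\mid v\in N,\ \xi\in N^\vee\}$ the form is
$\pi^k\xi(v)$. So $H$ is a sum of $n$ copies of $\HH_k$. An element
$(x,v,\xi)$ of $W_k$ is orthogonal to $H$ iff $v=0$ and
$b(x,\cdot)=-\pi^k\xi$ on $N$. Hence the orthogonal complement of $H$ in
$W_k$ is isometric to $L_k$. Since $H$ splits every $k$-integral lattice
containing it, $H\perp M_k$ is $k$-maximal in $W_k$. Now apply Lemmas
\ref{max} and \ref{cancel}. \qed

\begin{bof}\rm
{\bf Examples.} (1) Let $2\neq0$ in $F$ and $e=\ord2$. Let $L$ have an
orthogonal basis $x_1,\ldots,x_m$, with values $a_i=Q(x_i)$ of orders
$R_1\leq\cdots\leq R_m$. For $r>e$, the principal congruence subgroup of
level $\p^r$ in $O^+(L)$ is $X(\p^rL,L)$. Here $L_k$ has the basis
$\pi^{\max\{r,\,k-e-R_i\}}x_i$, with values of orders
$k+r-e+|k-R_i-r-e|$. So $M_k=L_k$ and $K$ is empty. Minimizing over $k$,
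we get
$$\theta(X(\p^rL,L))=U_\gamma\prod_{i<j}g(0,\pi^{2(r-e)}a_j/a_i),$$
where $\gamma=2r-e+\min_i[(R_{i+2}-R_i)/2]$.

(2) Let $Q$ be the sum of three squares over $\QQ_2$, $M=4\ZZ_2^3$,
$w=(1,0,0)$ and $N=M+\ZZ_2w$. (This coset is the first example of [Si].)
We have $M_3=M$ and $M_6\subseteq2M$. For $k=3,4,5$ the form $2^{-k}Q$
on $M_k$ is $\langle2,2,2\rangle$, $\langle4,1,1\rangle$ and
$\langle8,1,1\rangle$. So $\Gamma=U_2$ and $c_4c_5\in2\Gamma$. Hence
$\theta(O^+(M+w))=\{1,2,5,10\}\dot\QQ_2^2$.
\end{bof}

\noindent{\bf Comparison with [B3].} For $N\subseteq M$ over a finite
extension of $\QQ_2$, Theorem \ref{main} is a new expression for the
group computed in [B3]. Like the product formula given there, it
combines binary factors with one higher unit group. Unlike it, it needs
neither property A nor condition R1, it has no factor
$\theta(O^+(M))$, and it does not rest on a representation theorem. Its
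data are the classes of the $M_k$; we have not rewritten them in terms
of BONGs of $M$ and $N$. Fields of characteristic $2$, and pairs with
$N\not\subseteq M$, lie outside the scope of [B3].

\section{Primitive representations}

In this section $N$ is a primitive sublattice of $M$, that is,
$N\cap\p M=\p N$. We call $\sigma\in\tilde X(M,N)$ {\it primitive} if
$\sigma N$ is primitive in $M$. Let $X^*$ be the set of primitive
elements of $X(M,N)$, and let $\Theta^*$ be the group generated by
$\theta(X^*)$.

\begin{definition}
Assume property L. An index $k$ is blocked if $M_k\subseteq N+\p M$ and
$$Q(x)\equiv b(x,v)\pmod{\p^{k+1}}$$
for all $x\in M_k$ and $v\in N$ with $x-v\in\p M$. We write $K^*$ for
the set of indices in $K$ that are not blocked.
\end{definition}

\begin{theorem}\label{prim}
(i) If property L holds, then
$$\Theta^*\subseteq\Gamma\cdot\langle c_kc_l\mid k,l\in K^*\rangle,$$
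with equality if $q\geq7$.

(ii) If property L fails and $q\geq3$, then $\Theta^*=\fff$.

(iii) If $FM=V$, $b$ is nondegenerate on $FN$ and
$\rank M-\rank N\neq1$, then $\theta(X^*)=\Theta^*$.
\end{theorem}

The proof uses three lemmas.

\begin{lemma}\label{blocked}
Assume property L. Let $\sigma=\phi_i\phi_{i+1}\cdots\phi_l$, with
$\phi_j\in G_j$, be primitive. Then $\phi_k$ is proper for every blocked
index $k$.
\end{lemma}
\pf After scaling, we may take $k=0$. Write
$\sigma=\sigma_-\phi_0\sigma_+$, where $\sigma_-$ and $\sigma_+$ collect
the factors of negative and of positive index.

{\bf Step 1.} We show that $\phi_0\sigma_+$ is primitive. Let $v\in N$
be such that $w:=\phi_0\sigma_+v\in\p M$. By Lemma \ref{ordered},
$x:=v-w\in M_0$. Let $j<0$, $y\in M_j$ and $y'=\pi^{-j}y$. Then
$y'\in M_0\cap\p M$ and $Q(y')\in\p$. Both $x$ and $x+y'$ are congruent
to $v$ modulo $\p M$. Subtracting the two congruences given by the
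definition of a blocked index, we get $b(x,y')\equiv b(v,y')\pmod\p$,
that is, $b(w,y')\in\p$. Hence $b(\pi^{-1}w,M_j)\subseteq\p^j$ for all
$j<0$. Lemma \ref{ordered} for $\pi^{-1}w$ gives
$\sigma v=\sigma_-w\in w+\p M=\p M$. As $\sigma$ is primitive,
$v\in\p N$.

{\bf Step 2.} On $M_0\oplus N$ consider the integral quadratic form
$${\cal Q}(x,v)=Q(x+v)-Q(v)=Q(x)+b(x,v),$$
and let $\cal L$ be its reduction modulo $\p$. Let ${\cal N}\subseteq
\cal L$ be the image of $0\oplus N$. Let $\cal T$ be the kernel of the
map ${\cal L}\to M/\p M$ given by $(x,v)\mapsto x+v$. The form $\cal Q$
vanishes on $\cal N$. Since $0$ is blocked, it also vanishes on
$\cal T$, and ${\cal L}={\cal T}+\cal N$. The sum is direct because $N$
is primitive. It follows that $\cal Q$ vanishes on the radical of its
polar form. The quotient $\cal H$ by this radical is a hyperbolic space
over $\kappa$, and the images ${\cal T}',{\cal N}'$ are complementary
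maximal totally isotropic subspaces of it.

The group $G_0$ acts on $M_0\oplus N$ by the isometries
$\hat\phi(x,v)=(\phi(x+v)-v,v)$, and so it acts on $\cal H$. We have
${\cal Q}(x,0)=Q(x)$, and the polar form takes the value $b(x,x'+v)$ on
$(x,0),(x',v)$. Therefore $\tau_x$ acts as the symmetry in $(x,0)$, and
$\rho_z$ acts as the rotation (\ref{rho}) built from $(x,0),(y,0)$. So
$\phi\in G_0$ is proper iff $\hat\phi$ is proper on $\cal H$.

Let ${\cal S}\subseteq\cal L$ be the image of
$\{((\sigma_+-1)v,v)\mid v\in N\}$. Both $\cal S$ and $\cal N$ lie in
the image of $M_1\oplus N$, on which $\cal Q$ vanishes. By the
maximality of ${\cal N}'$, the image of $\cal S$ in $\cal H$ lies in
${\cal N}'$. Now $\hat\phi_0\cal S$ is the image of
$\{((\phi_0\sigma_+-1)v,v)\mid v\in N\}$. It has the same dimension as
$\cal N$, and by Step 1 it meets $\cal T$ trivially. Hence
${\cal L}={\cal T}\oplus\hat\phi_0\cal S$, and so
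${\cal H}={\cal T}'+\hat\phi_0{\cal N}'$.

Thus ${\cal N}'$ and $\hat\phi_0{\cal N}'$ are both complementary to
${\cal T}'$, so they belong to the same family of maximal totally
isotropic subspaces. An improper isometry interchanges the two families
[C, Chapter III]. Hence $\phi_0$ is proper. \qed

\begin{lemma}\label{rot}
If property L holds and $q\geq7$, then $\Gamma\subseteq\Theta^*$.
\end{lemma}
\pf After scaling, it suffices to show that $g(t,u)\subseteq\Theta^*$,
where $t=b(x,y)$ and $u=Q(x)Q(y)$ with $x,y\in M_0$. Let
$R=\oo[Y]/(Y^2-tY+u)$. To a unit $\alpha+\beta Y$ of $R$, of norm $\nu$,
we attach the rotation $\rho_z\in X(M,N)$ with $z=\alpha+\beta xy$.

Choose a linear projection $p:M\to N$. The rotation $\rho_z$ is
primitive if $p\rho_z$ is invertible on $N$. Put
$$C'=\begin{pmatrix}b(x,px)&b(x,py)\\b(y,px)&b(y,py)\end{pmatrix},$$
which has entries in $\oo$. By (\ref{rho}) and $\det C=\nu$,
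$$\nu\det(p\rho_z|_N)=\nu\det(1+\beta\nu^{-1}CC')
=\nu+\beta\,{\rm tr}(CC')+\beta^2\det C'.$$
The right side is an integral quadratic form $f(\alpha,\beta)$ with
$f(1,0)=1$. Its reduction has at most two zeros on
$\mathbb P^1(\kappa)$. The group $(R/\p R)^\times/\kappa^\times$ is a
subset of $\mathbb P^1(\kappa)$ with at least $q-1>4$ elements. So every
unit of $R$ is a product of two units at which $f$ has unit values. The
norms of these two factors lie in $\theta(X^*)$. \qed

\begin{lemma}\label{sym}
Let $x\in L_k$ with $\ord Q(x)=k$. If $\tau_x$ is not primitive, then
there is $v\in N$ with $x-v\in\p M$ and $b(x,v)=Q(x)$.
\end{lemma}
\pf For some $v\in N\setminus\p N$ we have
$\tau_xv=v-\lambda x\in\p M$, where $\lambda=b(x,v)/Q(x)\in\oo$. Since
$v\notin\p M$, $\lambda$ is a unit. Replace $v$ by $\lambda^{-1}v$. \qed

\noindent{\bf Proof of Theorem \ref{prim}.} If $\tau_x$ and $\tau_y$ are
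primitive, then $Q(x)Q(y)\in\Theta^*$. Indeed, for a norm generator
$x_0$ of $M$ the symmetry $\tau_{x_0}$ preserves $M$, so
$\tau_{x_0}\tau_x$ and $\tau_{x_0}\tau_y$ lie in $X^*$.

(i) The inclusion follows from Theorem \ref{fact}, Proposition
\ref{Gamma} and Lemma \ref{blocked}. Let $q\geq7$. By Lemma \ref{rot}
and the observation above, it remains to find for each $k\in K^*$ a
vector $x\in M_k$ with $\ord Q(x)=k$ and $\tau_x$ primitive.

We define a nonzero polynomial $f$ on $M_k/\p M_k$. If
$M_k\not\subseteq N+\p M$, let $f$ be a nonzero linear form that
vanishes on the image of $M_k\cap(N+\p M)$. Otherwise each $x\in M_k$ is
congruent modulo $\p M$ to some $v_x\in N$, which is unique modulo
$\p N$. Then $f(x)=\pi^{-k}(Q(x)-b(x,v_x))$ defines a quadratic form
over $\kappa$, and it is nonzero because $k$ is not blocked. In both
cases $f\cdot\pi^{-k}Q$ is a nonzero polynomial of degree at most $4<q$.
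So it is nonzero at some $x$, and by Lemma \ref{sym} this $x$ is as
required.

(ii) Let $u,u'$ be the standard basis of a copy of $\HH_{k-1}$ in $L_k$,
and let $\varepsilon\in\ooo$. For $x=u+\varepsilon u'$ we have
$Q(x)=\varepsilon\pi^{k-1}$ and $(\tau_x-1)N\subseteq\p M$, so $\tau_x$
is primitive. Hence $U_0\subseteq\Theta^*$. For $x=u+\pi\varepsilon u'$
we have $Q(x)=\varepsilon\pi^k$. If $\tau_x$ is not primitive, Lemma
\ref{sym} gives $\varepsilon\equiv\pi^{-k}b(u,v)\pmod\p$, where $v\in N$
is determined modulo $\p N$ by $u-v\in\p M$. This excludes at most one
residue class of $\varepsilon$. Since $q\geq3$, $\Theta^*$ contains an
element of odd order.

(iii) If the ranks are equal, then $X^*=O^+(M)$ is a group. Otherwise
$N^\perp$ contains a nondegenerate plane $Z$, and $X^*O^+(Z)=X^*$. So
$\theta(X^*)$ contains $1$ and is a union of cosets of
$\theta(O^+(Z))$, which has index at most $2$ in $\fff$. Hence it is a
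group. \qed

\begin{bof}\rm
{\bf Examples.} We show that neither the bound $q\geq7$ in (i) nor the
condition on the ranks in (iii) can be removed. In both examples
$V=F^2$ and $\theta(X(M,N))\subseteq U_0$, so property L holds.

(1) Let $q$ be even, $Q(\alpha,\beta)=\alpha\beta$ and
$M=\{(\alpha,\beta)\mid\alpha\in\p^{-1},\ \alpha-\beta\in\p^2\}$. The
vector $(\alpha,\alpha^{-1})$ lies in $M$ iff $\alpha=1+\pi\xi$ with
$\xi\in\oo$. It is primitive iff $\xi(\xi+2/\pi)$ is a unit. Let $N$ be
spanned by a primitive vector $(\alpha_0,\alpha_0^{-1})$. The rotation
sending it to $(\alpha,\alpha^{-1})$ has spinor norm $\alpha/\alpha_0$.
Since $U_1/U_2\cong\kappa$, the set $\theta(X^*)$ consists of $q-1$
cosets of $U_2$ in $U_1$ if $2\in\p^2$, and of $q-2$ cosets if
$\ord2=1$. So for every $F$ with $q$ even and $q\geq8$, the set
$\theta(X^*)$ is not a group.

If $q=2$ and $2\in\p^2$, or if $q=4$ and $\ord2=1$, then $\theta(X^*)$
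is a subgroup of index $2$ in $U_1$. But $M_2$ contains $(\pi,\pi)$ and
$(0,\pi^2)$, so $\Gamma\supseteq g(\pi,0)=U_1$. Thus the inclusion in
(i) is strict.

(2) Let $q=3$ or $5$, $Q(\alpha,\beta)=\alpha^2+\beta^2$,
$M=\p^{-1}\oplus\oo$ and $N=\oo(0,1)$. A primitive vector of $M$ with
$Q=1$ has $\alpha\in\oo$ and $\beta\in\ooo$. Over these two residue
fields this forces $(\alpha,\beta)\equiv(0,\pm1)\pmod\p$. So the matrix
of each element of $X^*$ is congruent to $\pm1$ modulo $\p$, and
$\Theta^*=\ffs$. But $M_0=\oo\oplus\oo$, so
$\Gamma\supseteq g(0,1)=U_0$. Again the inclusion is strict.
\end{bof}

\noindent{\bf References}
\bigskip

[B1] C. N. Beli, {\it Integral spinor norm groups over dyadic local
fields}, J. Number Theory 102 (2003), 125--182.

[B2] C. N. Beli, {\it Representations of quadratic lattices over dyadic
local fields}, arXiv:1905.04552.

[B3] C. N. Beli, {\it Relative integral spinor norm groups over dyadic
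local fields}, arXiv:2603.01671.

[C] C. Chevalley, {\it The algebraic theory of spinors}, Columbia
University Press (1954).

[EHH] A. G. Earnest, J. S. Hsia and D. C. Hung, {\it Primitive
representations by spinor genera of ternary quadratic forms}, J. London
Math. Soc. (2) 50 (1994), 222--230.

[HLX] Y. Hu, J. Liu and F. Xu, {\it Integral Springer theorem for
quadratic lattices under base change of odd degree}, arXiv:2410.10311.

[HSX] J. S. Hsia, Y. Y. Shao and F. Xu, {\it Representations of
indefinite quadratic forms}, J. Reine Angew. Math. 494 (1998), 129--140.

[K] M. Kneser, {\it Witts Satz f\"ur quadratische Formen \"uber lokalen
Ringen}, Nachr. Akad. Wiss. G\"ottingen Math.-Phys. Kl. II (1972),
195--203.

[MM] R. Miranda and D. R. Morrison, {\it Embeddings of integral
quadratic forms}, manuscript (2009).

[OM] O. T. O'Meara, {\it Introduction to quadratic forms}, Springer
(1963).

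[PX] D. Peng and J. Xue, {\it Optimal spinor selectivity for quaternion
Bass orders}, arXiv:2012.01117.

[Se] J.-P. Serre, {\it Local fields}, Springer (1979).

[Sh] Y. Y. Shao, {\it Representation theory of quadratic forms}, Ohio
State University thesis (1994).

[Si] K. Singhal, {\it Near-miss identities and spinor genus
classification of ternary quadratic forms with congruence conditions},
arXiv:2104.08798.

[T] Yu. G. Teterin, {\it Representation of numbers by spinor genera of
translated lattices}, Zap. Nauchn. Sem. LOMI 151 (1986), 135--140.

[W] G. E. Wall, {\it The structure of a unitary factor group}, Publ.
Math. IH\'ES 1 (1959), 7--23.

[X] F. Xu, {\it On representations of spinor genera II}, Math. Ann. 332
(2005), 37--53.

[XY] J. Xue and C.-F. Yu, {\it Optimal spinor selectivity for quaternion
orders}, arXiv:2207.12736.

\end{document}
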